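\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\cstarr}{\mathrm{C}^*_r}
\newcommand{\cb}{\mathrm{C}_b}
\newcommand{\bl}{\mathrm{L}}
\newcommand{\trstr}{\mathrm{TS}_r}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Tracial states and extreme means]{Tracial states on reduced group
C*-algebras and extreme means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forrest, Spronk and Wiersma on the
existence of tracial states on the reduced C*-algebra of a locally compact
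group $G$.  A tracial state gives rise to a Markov operator on the bounded
continuous functions on $G$, and an extreme invariant mean for this operator
is fixed by every group element at which the trace is non-zero.  The argument
needs no compact generation, so it also gives the sharper theorem of Kennedy
and Raum.  It uses no boundary theory, induced representations, restriction
theorem or structure theory of groups.
\end{abstract}


\maketitle

\section{Introduction and background}

The reduced C*-algebra $\cstarr(G)$ of a locally compact group $G$ has a
tracial state if $G$ is discrete or amenable, but may have none in general.
Forrest, Spronk and Wiersma \cite[Theo.\ 2.1]{fsw} found a sufficient condition
and a necessary condition for existence, and these agree for compactly generated
groups.  Their proof combines Herz's restriction theorem, Fell's continuity of
induction, and a construction of small invariant neighbourhoods from a compact
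generating set.  They streamlined it in \cite{fsw2}.

Kennedy and Raum \cite{kennedyr} showed, for every $G$, that a tracial state
exists exactly when the amenable radical is open, and that all tracial states
are supported on this radical.  The second statement extends a theorem of
Breuillard, Kalantar, Kennedy and Ozawa \cite[Theo.\ 4.1]{bkko} on discrete
groups.  The proof in \cite{kennedyr} is brief, but rests on the equivariant
injectivity of the algebra of continuous functions on the Furstenberg boundary,
and on Furman's theorem \cite{furman} that the amenable radical is the kernel of
the action on this boundary.  Haagerup's simpler proof for discrete groups
\cite[\S 3]{haagerup} avoids injectivity, but still depends on boundary actions
and on Furman's theorem.  This suggests the following.

\begin{question}
Can an invariant mean on an open normal subgroup be constructed directly from a
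tracial state on $\cstarr(G)$?
\end{question}

We do this in Section \ref{sec:main}, using the Hahn--Banach and Krein--Milman
theorems and the GNS construction.  The same construction serves for both
directions of the theorem of \cite{fsw}: applied to $G$ it gives the necessary
condition, and applied to a quotient of $G$ it reduces the sufficient condition
to Reiter's property.

Several ingredients are borrowed.  The idea of extending the trace to a larger
algebra, and examining the translates of the extension on a commutative
subalgebra, is found in \cite{bkko,haagerup}.  Our Markov operator is the
Poisson transform of such an extension; for other uses of Markov operators in
the study of traces, see Hartman and Kalantar \cite{hartmank}.  Lemma
\ref{lem:extreme} is the classical mutual singularity of distinct ergodic
measures, and we use it in the spirit of the zero-two laws of
\cite{ornsteins,derriennic}.  The two explicit traces which occur in the proof
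are those of \cite{fsw} and \cite{kennedyr}.  The contribution of this note is
the passage from a trace to an invariant mean by way of an extreme point.

\subsection{Background}
Throughout, $G$ is an arbitrary locally compact group, $m$ is a left Haar
measure, and $\lam(s)g(t)=g(s^{-1}t)$ is the left regular representation on
$\bl^2(G)$.  The algebra $\cstarr(G)$ is the norm closure in $\fB(\bl^2(G))$ of
the operators $\lam(h)=\int_G h(s)\lam(s)\,ds$, $h\in\bl^1(G)$.  The formula
\[
\tau(\lam(h))=\int_G h(s)u(s)\,ds
\]
identifies the states $\tau$ of $\cstarr(G)$ with the continuous positive
definite functions $u$ such that $u(e)=1$ and
$|\int_G hu|\leq\|\lam(h)\|$ for all $h$; see \cite{eymard}.  The state is
tracial exactly when $u$ is conjugation invariant.  As in \cite{fsw}, we write
$\trstr(G)$ for the set of functions $u$ which correspond to tracial states.

Let $\cb(G)$ be the space of bounded continuous {\it real-valued} functions on
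$G$, and put $L_sf(x)=f(sx)$.  A {\it mean} is a positive linear functional
$\mu$ on $\cb(G)$ with $\mu(1)=1$.  We need only the following textbook facts
on amenability; see \cite[\S\S 2.2, 2.3]{greenleaf} and \cite[App.\ G]{bhv}.

\begin{itemize}
\item[{\bf (A1)}] $G$ is amenable if and only if there is a mean $\mu$ with
$\mu\circ L_s=\mu$ for all $s$ in $G$.
\item[{\bf (A2)}] (Reiter's property.)  If $G$ is amenable, there is a net of
unit vectors $g_\alpha$ in $\bl^2(G)$ with
$\langle\lam(\cdot)g_\alpha,g_\alpha\rangle\to1$ uniformly on compact sets.
\item[{\bf (A3)}] If $N$ is a closed normal subgroup, and $N$ and $G/N$ are
amenable, then $G$ is amenable.
\end{itemize}

We also recall the usual estimate for vector states.  If $\eta,\zeta$ are unit
vectors in a Hilbert space and $T$ is a bounded self-adjoint operator, then
\begin{equation}\label{eq:vector}
|\langle T\eta,\eta\rangle-\langle T\zeta,\zeta\rangle|
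\leq 2\|T\|\sqrt{1-|\langle\eta,\zeta\rangle|^2}.
\end{equation}
To check it, multiply $\eta$ by a scalar of modulus one so that
$c=\langle\eta,\zeta\rangle\geq0$.  The difference on the left is
$\re\langle T(\eta+\zeta),\eta-\zeta\rangle$, and
$\|\eta+\zeta\|^2\|\eta-\zeta\|^2=4(1-c^2)$.

Our one lemma is standard in ergodic theory.

\begin{lemma}\label{lem:extreme}
Let $P:\cb(G)\to\cb(G)$ be a positive linear map with $P1=1$, and let $\fK$ be
the set of means $\mu$ with $\mu\circ P=\mu$.

{\bf (i)} $\fK$ has an extreme point.

{\bf (ii)} If $\mu,\nu$ are extreme points of $\fK$ and $\|\mu-\nu\|<2$, then
$\mu=\nu$.
\end{lemma}

\begin{proof}
(i) The set $\fK$ is convex and weak* compact, and it contains any cluster
point of the means $f\mapsto\frac1n\sum_{k=1}^nP^kf(e)$.  Apply the
Krein--Milman theorem.

(ii) Regard $\mu$ and $\nu$ as probability measures on the Stone--\v{C}ech
compactification of $G$.  Their greatest lower bound $\omega=\mu-(\mu-\nu)^+$
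is positive, with mass $c=1-\frac12\|\mu-\nu\|>0$.  As $\omega\circ P$ lies
below both $\mu\circ P=\mu$ and $\nu\circ P=\nu$, we have
$\omega\circ P\leq\omega$.  The two sides have equal mass, so
$\omega\circ P=\omega$.  Thus $\mu=\omega+(\mu-\omega)$ is a sum of positive
$P$-invariant functionals, and extremality forces $\omega=c\mu$.  Likewise
$\omega=c\nu$.
\end{proof}

\section{Main result}\label{sec:main}

A locally compact group is an {\it [IN]-group} if its identity has a relatively
compact conjugation-invariant neighbourhood, and a {\it [SIN]-group} if such
neighbourhoods form a base at the identity.

Theorem 2.1 of \cite{fsw} states, in the notation below, that
(ii) $\Rightarrow$ (i) $\Rightarrow$ (ii'), and that (i) $\Leftrightarrow$ (ii)
for compactly generated $G$.  We prove it together with the equivalence
(i) $\Leftrightarrow$ (iii) and the final assertion, which are due to Kennedy
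and Raum \cite{kennedyr}.

\begin{theorem}\label{theo:main}
For a locally compact group $G$, the following are equivalent:

{\bf (i)} $\cstarr(G)$ has a tracial state;

{\bf (ii)} $G/N$ is an [IN]-group for some closed normal amenable subgroup $N$;

{\bf (iii)} $G$ has an open normal amenable subgroup.

\noindent
Each of them implies:

{\bf (ii')} for some closed normal amenable subgroup $N$, all compactly
generated open subgroups of $G/N$ are [SIN]-groups.

\noindent
Moreover, if $u\in\trstr(G)$, then $\{s\in G:u(s)\neq0\}$ generates an open
normal amenable subgroup.
\end{theorem}

\begin{proof}
{\bf (i)} $\Rightarrow$ {\bf (iii)}, and the final assertion.  Let
$u\in\trstr(G)$.  The set $\{s:u(s)\neq0\}$ is a conjugation-invariant
neighbourhood of $e$, so the subgroup $H$ it generates is open and normal.  We
shall find an invariant mean for $H$.

By the Hahn--Banach theorem, the state given by $u$ extends to a state of
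$\fB(\bl^2(G))$ (see \cite[3.3.8]{murphy}).  Write the extension in GNS form as
$\langle\pi(\cdot)\xi,\xi\rangle$, and define unit vectors
$\xi_x=\pi(\lam(x))\xi$ for $x$ in $G$.  Let $h$ run through a net of
probability densities whose supports shrink to $e$.  Then
\[
\|\pi(\lam(h))\xi-\xi\|^2\leq2-2\re\int_G hu\longrightarrow0,
\]
and therefore
\begin{align*}
\langle\xi_y,\xi_x\rangle
&=\lim_h\langle\pi(\lam(x^{-1}y)\lam(h))\xi,\xi\rangle\\
&=\lim_h\int_G h(t)u(x^{-1}yt)\,dt=u(x^{-1}y).
\end{align*}

For $f$ in $\cb(G)$, let $M_f$ be the operator of multiplication by $f$ on
$\bl^2(G)$, and set
\[
Pf(x)=\langle\pi(M_f)\xi_x,\xi_x\rangle.
\]
By (\ref{eq:vector}) we have
\begin{equation}\label{eq:key}
|Pf(y)-Pf(x)|\leq2\|f\|_\infty\sqrt{1-|u(x^{-1}y)|^2}.
\end{equation}
In particular $Pf$ is continuous, so $P$ is a positive linear map of $\cb(G)$
into itself with $P1=1$.  Since $M_{L_sf}=\lam(s)^*M_f\lam(s)$, we have
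$PL_s=L_sP$ for all $s$ in $G$.

Let $\mu$ be an extreme point of the set $\fK$ of Lemma \ref{lem:extreme}, and
let $u(s)\neq0$.  As $L_s$ commutes with $P$, composition with $L_s$ is an
affine bijection of $\fK$, so $\mu\circ L_s$ is also an extreme point.  Put
$y=sx$ in (\ref{eq:key}).  The trace condition $u(x^{-1}sx)=u(s)$ makes the
bound independent of $x$, and hence
\[
\|\mu\circ L_s-\mu\|=\|\mu\circ(L_sP-P)\|\leq2\sqrt{1-|u(s)|^2}<2.
\]
Lemma \ref{lem:extreme} (ii) gives $\mu\circ L_s=\mu$.  It follows that this
equality holds for all $s$ in $H$.

Finally, choose a representative $t$ for each right coset $Ht$, and define
$r:G\to H$ by $r(st)=s$ for $s$ in $H$.  This map commutes with left
translation by $H$, and is continuous because the cosets are open.  Thus
$f\mapsto\mu(f\circ r)$ is a left invariant mean on $\cb(H)$, and $H$ is
amenable by (A1).

{\bf (iii)} $\Rightarrow$ {\bf (i)}.  Let $H$ be open, normal and amenable.
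Take unit vectors $g_\alpha$ in $\bl^2(H)\subseteq\bl^2(G)$ as in (A2).  The
functions $\langle\lam(\cdot)g_\alpha,g_\alpha\rangle$ vanish off $H$, so they
converge to $1_H$, boundedly and uniformly on compact subsets of $G$.  Hence
for $h$ in $\bl^1(G)$
\[
\left|\int_G h1_H\right|
=\lim_\alpha|\langle\lam(h)g_\alpha,g_\alpha\rangle|\leq\|\lam(h)\|.
\]
As $1_H$ is continuous, positive definite and conjugation invariant, it belongs
to $\trstr(G)$.

{\bf (iii)} $\Rightarrow$ {\bf (ii)} and {\bf (ii')}.  Take $N$ to be the given
open subgroup.  It is closed, and $G/N$ is discrete.

{\bf (ii)} $\Rightarrow$ {\bf (iii)}.  Let $W$ be the closure of a relatively
compact invariant neighbourhood of the identity in $Q=G/N$.  With $\lam$ and
$m$ now referring to $Q$, the function
\[
v(s)=\frac{\langle\lam(s)1_W,1_W\rangle}{m(W)}=\frac{m(sW\cap W)}{m(W)}
\]
defines a vector state of $\cstarr(Q)$.  An inner automorphism multiplies $m$
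by a constant and preserves $W$, so it preserves $m$, and hence $v$.  Thus
$v\in\trstr(Q)$.  The implication (i) $\Rightarrow$ (iii), applied to $Q$,
gives an open normal amenable subgroup of $Q$.  Its preimage in $G$ is open and
normal, and is amenable by (A3).
\end{proof}

The next result, due to Ng \cite{ng} in the separable case, is deduced in
\cite{fsw} from the structure theory of [IN]-groups.  Here that theory is not
needed.

\begin{corollary}
An almost connected group $G$ is amenable exactly when $\cstarr(G)$ has a
tracial state.
\end{corollary}

\begin{proof}
An open normal subgroup of $G$ contains the identity component, so the quotient
by it is compact and discrete, hence finite.  By (A3), condition (iii) of the
theorem is then equivalent to amenability of $G$.
\end{proof}

\begin{remark}
{\bf (i)} The final assertion of Theorem \ref{theo:main} shows that each $u$ in
$\trstr(G)$ vanishes off the amenable radical.  For discrete $G$ this is
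\cite[Theo.\ 4.1]{bkko}.  In that case the approximate identity and the
continuity checks may be omitted from the proof.

{\bf (ii)} Condition (ii') does not imply the others, as is shown in
\cite[\S 2]{fsw} by means of groups constructed by Suzuki.  The proof in
\cite{fsw} obtains (ii') with the particular subgroup $N=\{s:|u(s)|=1\}$.  Ours
uses the subgroup generated by $\{s:u(s)\neq0\}$, which may be larger, and for
which the quotient is discrete.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bhv}
B. Bekka, P. de la Harpe and A. Valette,
{\it Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{bkko}
E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa,
C*-simplicity and the unique trace property for discrete groups,
{\it Publ. Math. Inst. Hautes \'Etudes Sci.} 126 (2017), 35--71.

\bibitem{derriennic}
Y. Derriennic,
Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches
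al\'eatoires, {\it Ann. Inst. H. Poincar\'e Sect. B} 12 (1976), 111--129.

\bibitem{eymard}
P. Eymard,
L'alg\`ebre de Fourier d'un groupe localement compact,
{\it Bull. Soc. Math. France} 92 (1964), 181--236.

\bibitem{fsw}
B. E. Forrest, N. Spronk and M. Wiersma,
Existence of tracial states on reduced group C*-algebras, arXiv:1706.05354.

\bibitem{fsw2}
B. E. Forrest, N. Spronk and M. Wiersma,
Traces on locally compact groups, arXiv:2206.01771.

\bibitem{furman}
A. Furman,
On minimal strongly proximal actions of locally compact groups,
{\it Israel J. Math.} 136 (2003), 173--187.

\bibitem{greenleaf}
F. P. Greenleaf,
{\it Invariant means on topological groups and their applications},
Van Nostrand Reinhold, 1969.

\bibitem{haagerup}
U. Haagerup,
A new look at C*-simplicity and the unique trace property of a group,
arXiv:1509.05880.

\bibitem{hartmank}
Y. Hartman and M. Kalantar,
Stationary C*-dynamical systems,
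{\it J. Eur. Math. Soc.} 25 (2023), 1783--1821.

\bibitem{kennedyr}
M. Kennedy and S. Raum,
Traces on reduced group C*-algebras,
{\it Bull. Lond. Math. Soc.} 49 (2017), 988--990; arXiv:1706.05903.

\bibitem{murphy}
G. J. Murphy,
{\it C*-algebras and operator theory}, Academic Press, 1990.

\bibitem{ng}
C.-K. Ng,
Strictly amenable representations of reduced group C*-algebras,
{\it Int. Math. Res. Not.} (2015), 7853--7860.

\bibitem{ornsteins}
D. Ornstein and L. Sucheston,
An operator theorem on $L_1$ convergence to zero with applications to Markov
kernels, {\it Ann. Math. Statist.} 41 (1970), 1631--1639.

\end{thebibliography}

\end{document}
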